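\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sob}{\mathsf{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A short proof of sharp semiclassical spectral asymptotics for local magnetic Schr\"odinger operators without full regularity}
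\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mikkelsen's sharp asymptotics for localised counting functions and Riesz means of operators that coincide with a magnetic Schr\"odinger operator on an open subset of $\R^d$. The proof estimates one matrix element of the resolvent by an approximate complex dilation. It uses no pseudo-differential calculus, no Schr\"odinger propagator and no partition of unity. It gives the asymptotics pointwise, and it needs only one H\"older continuous derivative of the electric and magnetic potentials.
\end{abstract}

\section{Introduction}

The subject of this paper is a self-adjoint operator $\cH_{\hbar,\mu}$ in $L^2(\R^d)$ which, on an open set $\Omega$, acts as
\begin{equation*}
 H_{\hbar,\mu}=(-i\hbar\nabla-\mu a)^2+V,\qquad \hbar>0,\quad \mu\geq0 .
\end{equation*}
Write $t_-=\max(0,-t)$, and let $g_0=\boldsymbol 1_{(-\infty,0]}$ and $g_\gamma(t)=t_-^\gamma$ for $0<\gamma\leq1$. For $\varphi\in C_0^\infty(\Omega)$ we study the localised trace $\Tr[\varphi g_\gamma(\cH_{\hbar,\mu})]$ when $\hbar$ is small and $\hbar\mu$ is bounded.

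For smooth $a$ and $V$, Sobolev \cite{Sob} showed that this trace equals its Weyl term up to $O(\langle\mu\rangle^{1+\gamma}\hbar^{1+\gamma-d})$, where $\langle\mu\rangle=(1+\mu^2)^{1/2}$. Mikkelsen \cite{Mik} obtained the same remainder for smooth $a$ and $V$ with five H\"older continuous derivatives. Both proofs are microlocal. Our purpose is to prove Mikkelsen's theorem by elementary means. Apart from basic operator theory, the only result that we use without proof is interior elliptic regularity.

\subsection{The main results}

We denote by $C_0^{1,\kappa}(\R^d)$ the compactly supported $C^1$ functions whose gradient is H\"older continuous with exponent $\kappa$. The following is \cite[Assumption~1.1]{Mik} with weaker conditions on both potentials.

\begin{assumption}\label{ass:main}
Let $\gamma\in[0,1]$ and $\kappa\in(0,1]$ with $\kappa\geq\gamma$.
\begin{enumerate}[label=$\roman*)$]
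\item The operator $\cH_{\hbar,\mu}$ is self-adjoint in $L^2(\R^d)$ and bounded from below.
\item For some open set $\Omega\subset\R^d$ and real functions $V,a_1,\dots,a_d\in C_0^{1,\kappa}(\R^d)$, the domain of $\cH_{\hbar,\mu}$ contains $C_0^\infty(\Omega)$, and $\cH_{\hbar,\mu}=H_{\hbar,\mu}$ on $C_0^\infty(\Omega)$.
\end{enumerate}
\end{assumption}

Throughout, $M$ is a number such that
\begin{equation*}
 \hbar\langle\mu\rangle\leq M,\qquad
 \norm{V}_{C^{1,\kappa}}+\norm{Da}_{C^{0,\kappa}}\leq M,
\end{equation*}
where $Da$ is the Jacobian matrix of $a$.

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass:main} hold, with $d\geq3$ if $\gamma=0$ and $d\geq4$ if $\gamma\in(0,1]$. For every $\varphi\in C_0^\infty(\Omega)$ the operator $\varphi g_\gamma(\cH_{\hbar,\mu})$ is trace class, and
\begin{equation*}
 \Big|\Tr[\varphi g_\gamma(\cH_{\hbar,\mu})]-\frac1{(2\pi\hbar)^d}\int_{\R^{2d}}g_\gamma(\xi^2+V(x))\varphi(x)\,dx\,d\xi\Big|
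 \leq C\langle\mu\rangle^{1+\gamma}\hbar^{1+\gamma-d}.
\end{equation*}
One can take $C=C'\,|\supp\varphi|\max_{|\alpha|\leq d+2}\norm{\partial^\alpha\varphi}_{L^\infty}$, where $C'$ depends only on $d$, $\gamma$, $\kappa$ and $M$.
\end{thm}

\begin{remark}
The case $\kappa=1$ contains \cite[Theorem~1.2]{Mik}, in the whole range $\hbar\leq\hbar_0$, $\mu\leq C\hbar^{-1}$. The constant does not depend on $\norm{a}_{L^\infty}$, on $\Omega$, or on the lower bound of $\cH_{\hbar,\mu}$. The volume $|\supp\varphi|$ is not listed among the dependencies in \cite{Mik}, but it enters there too, in the sum over the partition of unity.
\end{remark}

We obtain Theorem~\ref{thm:main} by integrating an estimate for the diagonal $g_\gamma(\cH_{\hbar,\mu})(y,y)$, which is defined in \eqref{eq:diag}. Put
\begin{equation*}
 L=\frac1{(2\pi)^d}\int_{\R^d}g_\gamma(\xi^2-1)\,d\xi,\qquad
 \delta(y)=\min\{1,\dist(y,\R^d\setminus\Omega)\}.
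\end{equation*}

\begin{thm}\label{thm:point}
Let Assumption~\ref{ass:main} hold in any dimension $d\geq1$, and let $\nu=\min\{1+\gamma,\frac{d+2\gamma}3\}$. For every $y\in\Omega$,
\begin{equation*}
 \Big|g_\gamma(\cH_{\hbar,\mu})(y,y)-L\hbar^{-d}V(y)_-^{\gamma+d/2}\Big|
 \leq C\,\delta(y)^{-d-2\gamma}\,\hbar^{-d}\,(\hbar\langle\mu\rangle)^{\nu},
\end{equation*}
where $C$ depends only on $d$, $\gamma$, $\kappa$ and $M$.
\end{thm}

For $d=2,3$ the same integration gives the remainder $\langle\mu\rangle^{(d+2\gamma)/3}\hbar^{2(\gamma-d)/3}$ of \cite[Theorem~1.4]{Mik}.

\subsection{Previous results and outline of the paper}

Sharp semiclassical remainders for smooth symbols are due to Helffer and Robert \cite{HR1,HR2}. For non-smooth coefficients we refer to Bronstein and Ivrii \cite{BI}, Zielinski \cite{Zie}, Ivrii \cite{IvrBook} and Mikkelsen \cite{MikRough,MikGlobal}. Some of these results need less regularity than ours. The usual method is to enclose the operator between two smooth ones and to apply the min-max principle. As explained in \cite{Mik}, the cut-off $\varphi$ rules this out.

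The closest work is \cite{Mik}, and we know of no other proof of its main theorem. There $V$ is mollified, and the mollified operator is treated with the rough pseudo-differential calculus and the propagator construction of \cite{MikRough}. The two localised traces are then compared by means of trace norm bounds from \cite{Sob} and a microlocal propagation estimate. Finally, two multiscale decompositions remove a non-critical condition and the restriction $\mu<1$. None of these steps is needed here.

Our argument runs as follows. Near a given point we measure length in units of the local wavelength. The operator becomes $-\Delta+K$ on a ball of large radius $R$, where the coefficients of $K$ are small, vanish at the centre and vary on the scale $R$. The heat equation lets us replace the delta function at the centre by an explicit Gaussian-type vector $q$. A Tauberian inequality then reduces the problem to the single number $\langle q,(-\Delta+K-z)^{-1}q\rangle$ for $\im z\geq1/R$. So close to the spectrum the resolvent cannot simply be expanded in $K$. But a complex dilation moves the spectrum away from $z$ and hardly changes this number. After the dilation the expansion is harmless, and its first order term vanishes by parity.

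The ingredients have well known origins. Complex dilation goes back to Aguilar and Combes \cite{AC}; for versions with non-analytic potentials see \cite{MRS}. We control the dilation by the differential inequality method of Mourre \cite{Mou}. The Tauberian inequality is Pleijel's \cite{Ple}, extended to Riesz means by Sadov \cite{Sad}. The study of spectral functions through resolvents is classical \cite{Ava,AK}; see also \cite{FS}. The vector $q$ is the beginning of the heat parametrix of \cite{MP}, and the extra variable in Lemma~\ref{lem:diag} is a device familiar from \cite{JL}. The scales in Section~\ref{sec:proof} are those of Ivrii's rescaling technique, which is also used in \cite{Sob,Mik}. For smooth coefficients that technique is known to give pointwise asymptotics; see \cite[Section~2.1.5]{IvrSurvey}. Our contribution is the combination of these ideas, in particular Proposition~\ref{prop:res}.

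Section~\ref{sec:pre} defines the diagonal and proves the Tauberian inequality. Section~\ref{sec:aux} contains the resolvent estimate. Section~\ref{sec:model} solves the rescaled problem, and Section~\ref{sec:proof} deduces the two theorems.

\section{Preliminaries}\label{sec:pre}

The norm of $L^2(\R^d)$ is $\norm\cdot$, and $\langle\cdot,\cdot\rangle$ is linear in its second argument. The $L^2$ Sobolev spaces are denoted by $\Sob^k$, and $B_r=B(0,r)$. We use the pointwise abbreviation
\begin{equation*}
 |u|_1=|u|+|\nabla u|.
\end{equation*}

We need interior elliptic regularity in the following form. Let $O\subset\R^n$ be open, let $b\in C^1(O;\C^n)$, and suppose that $b$, $Db$ and $c$ are bounded. If $\Psi\in L^2_{loc}(O)$ solves $-\Delta\Psi+b\cdot\nabla\Psi+c\Psi=0$ in the sense of distributions, then $\Psi\in C^1(O)$ and
\begin{equation}\label{eq:elliptic}
 |\Psi|_1(X)\leq C\norm{\Psi}_{L^2(B(X,r))}\qquad\text{whenever } B(X,r)\subset O .
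\end{equation}
Here $C$ depends only on $n$, $r$ and the bounds for $b$, $Db$, $c$. This is the usual bootstrap: $\Delta\Psi\in\Sob^{-1}_{loc}$ gives $\Psi\in\Sob^1_{loc}$, and one then alternates the interior $W^{2,p}$ estimate for the Laplacian \cite[Chapter~9]{GT} with Sobolev's embedding.

\subsection{The diagonal}

\begin{lemma}\label{lem:diag}
Let $\cH=\cH_{\hbar,\mu}$ satisfy Assumption~\ref{ass:main} and let $E\in\R$. Let $\omega$ be a Borel function that vanishes on $(E,\infty)$ and satisfies $|\omega(\lambda)|\leq1+\sqrt{E-\lambda}$ for $\lambda\leq E$. Then $\omega(\cH)u$ is continuous on $\Omega$ for every $u\in L^2(\R^d)$, and
\begin{equation}\label{eq:sup}
 |(\omega(\cH)u)(y)|\leq C\norm u\qquad\text{whenever }B(y,r)\subset\Omega .
\end{equation}
The constant depends only on $d$, $r$, $E$, $\hbar$ and bounds for $\mu a$, $\mu Da$, $V$. Moreover, $\varphi\,\omega(\cH)$ is trace class for every $\varphi\in C_0^\infty(\Omega)$.
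\end{lemma}

\begin{proof}
Let $P=\boldsymbol 1_{(-\infty,E]}(\cH)$. The operator $\cH$ is bounded on the range of $P$. For $\psi$ in this range put
\begin{equation*}
 \Psi(\cdot,s)=e^{is\sqrt{E-\cH}/\hbar}\,\psi,\qquad s\in\R .
\end{equation*}
This is a smooth $L^2$-valued function of $s$ with constant norm $\norm\psi$. Testing against $C_0^\infty$ functions shows that
\begin{equation}\label{eq:lift}
 (-\hbar^2\partial_s^2+H_{\hbar,\mu}-E)\Psi=0\qquad\text{in }\Omega\times\R ,
\end{equation}
so \eqref{eq:elliptic} applies to $\Psi$. By the assumption on $\omega$ we can choose $\psi$ with $\norm\psi\leq\norm u$ and
\begin{equation*}
 \omega(\cH)u=(1+\sqrt{E-\cH})\psi=(\Psi-i\hbar\partial_s\Psi)(\cdot,0).
\end{equation*}
This proves the continuity and \eqref{eq:sup}.

For the last claim it is enough to treat $\varphi P$. Choose open sets
$\supp\varphi\times\{0\}\subset O_0\Subset\dots\Subset O_{d+2}\Subset\Omega\times\R$
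and a cube $Q\supset O_{d+2}$. Let $X_j\subset L^2(O_j)$ be the closed subspace of solutions of \eqref{eq:lift} in $O_j$. By \eqref{eq:elliptic} and a cut-off, the restriction $X_{j+1}\to X_j$ factors through the embedding $\Sob^1_0(Q)\to L^2(Q)$. Its $n$th singular value is therefore $O(n^{-1/(d+1)})$, and the product $X_{d+2}\to X_0$ of $d+2$ such maps is trace class. The operator $\varphi P$ is this product composed with the bounded maps $P$, $\psi\mapsto\Psi|_{O_{d+2}}$ and $\Psi\mapsto\varphi\Psi(\cdot,0)$.
\end{proof}

The lemma applies to $G_E=g_\gamma(\cH-E)^{1/2}$. For $y\in\Omega$ we define
\begin{equation}\label{eq:diag}
 g_\gamma(\cH-E)(y,y)=\sup_{\norm u=1}|(G_Eu)(y)|^2=\sum_n|(G_Eu_n)(y)|^2,
\end{equation}
where $(u_n)$ is any orthonormal basis. This quantity is locally bounded in $y$. It is non-decreasing in $E$, because for $E\leq E'$ the operator $G_E$ is $G_{E'}$ times a contraction. Evaluating $\Tr[G_0\varphi G_0]$ in the basis $(u_n)$ gives
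\begin{equation}\label{eq:trace}
 \Tr[\varphi g_\gamma(\cH)]=\int_\Omega\varphi(y)\,g_\gamma(\cH)(y,y)\,dy .
\end{equation}

\subsection{A Tauberian inequality}

For $\re z\leq1$ let
\begin{equation*}
 f(z)=e^{2z}(1-z)^\gamma ,
\end{equation*}
with the principal branch, and with $f(z)=e^{2z}$ if $\gamma=0$. For $0<\eta\leq1$ let $\Gamma_\eta$ be the path that runs vertically from $1+i\eta$ to $1+i$ and then horizontally to $-\infty+i$. We need the following variant of the inequality of \cite{Ple,Sad}.

\begin{lemma}\label{lem:pleijel}
Let $\rho$ be a finite positive measure on $\R$ and $m(z)=\int(\lambda-z)^{-1}d\rho(\lambda)$. Then
\begin{equation*}
 \Big|\int_{(-\infty,1]}f\,d\rho+\frac1\pi\im\int_{\Gamma_\eta}f(z)m(z)\,dz\Big|\leq C_\gamma\,\eta^{1+\gamma}\,|m(1+i\eta)| .
\end{equation*}
\end{lemma}

\begin{proof}
Put $z_0=1+i\eta$. The left-hand side equals $|\int J\,d\rho|$, where
\begin{equation*}
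 J(\lambda)=f(\lambda)\boldsymbol 1_{(-\infty,1]}(\lambda)-\frac1\pi\im\int_{\Gamma_\eta}\frac{f(z)}{z-\lambda}\,dz .
\end{equation*}
Since $f(\bar z)=\overline{f(z)}$, Cauchy's formula for the half-strip $\{\re z<1,\ |\im z|<1\}$ gives
\begin{equation*}
 J(\lambda)=\frac1\pi\im\int_1^{z_0}\frac{f(z)}{z-\lambda}\,dz\qquad(\lambda\neq1).
\end{equation*}
Let $I=\int_1^{z_0}f(z)\,dz$, so that $|I|\leq C\eta^{1+\gamma}$. We claim that
\begin{equation}\label{eq:J}
 \Big|J(\lambda)-\frac1\pi\im\frac I{z_0-\lambda}\Big|\leq\frac{C\eta^{2+\gamma}}{|z_0-\lambda|^2}\qquad(\lambda\in\R).
\end{equation}
If $|\lambda-1|\geq\eta$, this holds because $|(z-\lambda)^{-1}-(z_0-\lambda)^{-1}|\leq2\eta|z_0-\lambda|^{-2}$ for $z\in[1,z_0]$. If $0<|\lambda-1|<\eta$, it suffices to show $|J(\lambda)|\leq C\eta^\gamma$. For $\gamma>0$ we have $|J(\lambda)|\leq C\int_0^\eta s^{\gamma-1}ds$. For $\gamma=0$ we use $f(z)=e^2+O(|z-1|)$ and $|\im\int_1^{z_0}(z-\lambda)^{-1}dz|\leq\pi/2$. The case $\lambda=1$ follows since $J$ is continuous from the left.

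Now integrate \eqref{eq:J} against $\rho$, and use $\int(z_0-\lambda)^{-1}d\rho=-m(z_0)$ and $\eta\int|z_0-\lambda|^{-2}d\rho=\im m(z_0)$.
\end{proof}

\section{Auxiliary estimates}\label{sec:aux}

In this section and the next, constants depend only on $d$, $\gamma$ and $\kappa$. We work with the following operators. The number $\varepsilon=\varepsilon(d)\in(0,1]$ is fixed in the proof of Lemma~\ref{lem:coercive}.

\begin{assumption}\label{ass:model}
Let $R\geq1$ and $H=(-i\nabla-A)^2+W$, where $A$ and $W$ are real, are supported in $B_{4R}$, and satisfy
\begin{enumerate}[label=$\roman*)$]
\item $\norm{A(R\,\cdot)}_{C^{1,\kappa}}+\norm{W(R\,\cdot)}_{C^{1,\kappa}}\leq\varepsilon$;
\item $A(0)=0$, $W(0)=0$, and the matrix $DA(0)$ is antisymmetric.
\end{enumerate}
\end{assumption}

The operator $H$ is self-adjoint on $\Sob^2$. With $U=W+|A|^2$ it reads
\begin{equation*}
 H=-\Delta+K,\qquad Ku=i\big(\dv(Au)+A\cdot\nabla u\big)+Uu .
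\end{equation*}
Let $v=\nabla U(0)$, so that $|v|\leq1/R$, and define
\begin{equation*}
 p(x)=(4\pi)^{-d/2}e^{-x\cdot x/4},\qquad q(x)=\big(1-\tfrac12v\cdot x\big)p(x).
\end{equation*}
Our aim is to compare
\begin{equation*}
 m_H(z)=\langle q,(H-z)^{-1}q\rangle\qquad\text{and}\qquad m_0(z)=\langle p,(-\Delta-z)^{-1}p\rangle .
\end{equation*}

\subsection{Approximate complex dilation}

Let $\zeta=s+it$ with $|t|<s$. The functions $p$ and $q$ are entire, and we dilate them exactly:
\begin{equation*}
 p^\zeta(x)=\zeta^{d/2}p(\zeta x),\qquad q^\zeta(x)=\zeta^{d/2}q(\zeta x).
\end{equation*}
For $\phi=A$ or $\phi=U$ the expression $\phi(\zeta x)$ has no meaning. We replace it by
\begin{equation*}
 \phi_\zeta(x)=\phi(sx)+i\big[\phi((s+t)x)-\phi(sx)\big],
\end{equation*}
which would equal $\phi(\zeta x)$ if $\phi$ were linear. Define $H_\zeta\colon\Sob^1\to\Sob^{-1}$ by
\begin{equation*}
 H_\zeta=-\zeta^{-2}\Delta+K_\zeta,\qquad
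 K_\zeta u=i\zeta^{-1}\big(\dv(A_\zeta u)+A_\zeta\cdot\nabla u\big)+U_\zeta u .
\end{equation*}
Then $H_1=H$. The maps $\zeta\mapsto A_\zeta,U_\zeta\in L^\infty$ are $C^1$ in $(s,t)$, and hence so is $\zeta\mapsto H_\zeta$. We write $\bar\partial=\frac12(\partial_s+i\partial_t)$.

For $\zeta=1+it$ with $0\leq t\leq\frac12$ we have the pointwise bounds
\begin{align}
 |A_\zeta-A|+|U_\zeta-U|&\leq C\varepsilon t,\label{eq:a}\\
 |\bar\partial A_\zeta|+|\bar\partial U_\zeta|&\leq CR^{-1-\kappa}\,t^\kappa|x|^{1+\kappa},\label{eq:b}\\
 |K_\zeta u|&\leq CR^{-1}\langle x\rangle|u|_1,\label{eq:c}\\
 |K_\zeta u-\zeta(v\cdot x)u|&\leq CR^{-1-\kappa}\langle x\rangle^2|u|_1\qquad\text{if $u$ is radial},\label{eq:d}
\end{align}
with $C$ independent of $\varepsilon$. The first holds because $|\nabla\phi|\leq C\varepsilon/R$ and $\phi$ is supported in $B_{4R}$. The second follows from
\begin{equation*}
 2\bar\partial\phi_\zeta(x)=(1-i)\,x\cdot\big[(\nabla\phi)(sx)-(\nabla\phi)((s+t)x)\big].
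\end{equation*}
The third follows from $|A_\zeta|+|U_\zeta|\leq C|x|/R$ and $|\dv A_\zeta|\leq C/R$. For the fourth, Taylor's formula shows that $A_\zeta-\zeta DA(0)x$, $U_\zeta-\zeta v\cdot x$ and $\dv A_\zeta$ are all $O(R^{-1-\kappa}\langle x\rangle^2)$. Here we used $\dv A(0)=0$. By antisymmetry, $DA(0)x\cdot\nabla u=0$ for radial $u$.

The next lemma says that the dilation has the same effect as adding $t$ to $\im z$.

\begin{lemma}\label{lem:coercive}
Let Assumption~\ref{ass:model} hold. Let $z\in\Gamma_{1/R}$ and $\zeta=1+it$ with $0\leq t\leq\frac12$, and put $T=H_\zeta-z$ and $\tau=t+\im z$. Then
\begin{equation}\label{eq:coercive}
 \tau\norm u_{\Sob^1}^2\leq C|\langle u,Tu\rangle|\qquad(u\in\Sob^1).
\end{equation}
Consequently $T\colon\Sob^1\to\Sob^{-1}$ has an inverse of norm at most $C/\tau$. If $\langle x\rangle w\in L^2$, then $u=T^{-1}w$ satisfies
\begin{equation}\label{eq:weight}
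 \big\|(1+\tau|x|)|u|_1\big\|\leq C\big(\norm u_{\Sob^1}+\norm{\,|x|w}\big).
\end{equation}
The same statements hold for $T^*$.
\end{lemma}

\begin{proof}
Let $\alpha=\norm{\nabla u}^2$ and $\beta=\norm u^2$, and normalise so that $\alpha+\beta=1$. Then
\begin{equation*}
 \langle u,Tu\rangle=(\zeta^{-2}\alpha-z\beta)+\langle u,K_\zeta u\rangle .
\end{equation*}
The last term is $O(\varepsilon)$. Its imaginary part is $O(\varepsilon t)$, by \eqref{eq:a} and because $\langle u,Ku\rangle$ is real. For the bracket we use
\begin{equation*}
 |\zeta^{-2}|\leq1,\qquad\re\zeta^{-2}\geq\tfrac{12}{25},\qquad\im\zeta^{-2}\leq-t,\qquad\re z\leq1\leq|z| .
\end{equation*}
If $\alpha\leq\frac14$, its modulus is at least $\frac12$. If $\beta\leq\frac14$, its real part is at least $\frac1{10}$. In the remaining case its imaginary part is at most $-\tau/4$. Since $t\leq\tau\leq\frac32$, we get \eqref{eq:coercive} in all three cases once $\varepsilon$ is small enough. The Lax--Milgram lemma gives the inverse.

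Let $\theta=n\sin(x_j/n)$ with $n\geq1$. This function is bounded, $|\theta|\leq|x|$, and $|\nabla\theta|,|\Delta\theta|\leq1$. We have $T(\theta u)=\theta w+[T,\theta]u$ and $\norm{[T,\theta]u}\leq C\norm u_{\Sob^1}$. Hence
\begin{equation*}
 \tau\norm{\theta u}_{\Sob^1}\leq C\big(\norm{\,|x|w}+\norm u_{\Sob^1}\big).
\end{equation*}
As $n\to\infty$, Fatou's lemma gives \eqref{eq:weight}. Finally, $|\langle u,T^*u\rangle|=|\langle u,Tu\rangle|$, and $[T^*,\theta]$ obeys the same bound as $[T,\theta]$.
\end{proof}

\subsection{The resolvent estimate}

\begin{proposition}\label{prop:res}
Let Assumption~\ref{ass:model} hold, let $z\in\Gamma_{1/R}$ and put $\eta=\im z$. Then
\begin{equation}\label{eq:res}
 |m_0(z)|\leq C,\qquad|m_H(z)-m_0(z)|\leq CR^{-1-\kappa}\eta^{-1}.
\end{equation}
Moreover, both $u=(H-z)^{-1}q$ and $u=(H-\bar z)^{-1}q$ satisfy
\begin{equation}\label{eq:moment}
 \big\|\,|x|\,|u|_1\big\|\leq C\eta^{-3/2}.
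\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:coercive} the function
\begin{equation*}
 F(\zeta)=\langle q^{\bar\zeta},(H_\zeta-z)^{-1}q^\zeta\rangle=\int_{\R^d}q^\zeta\,(H_\zeta-z)^{-1}q^\zeta\,dx
\end{equation*}
is defined and $C^1$ near the segment $\zeta=1+it$, $0\leq t\leq\frac12$, and $F(1)=m_H(z)$. On this segment we use the notation $T$, $\tau$ of that lemma and put
\begin{equation*}
 u=T^{-1}q^\zeta,\qquad u^*=(T^*)^{-1}q^{\bar\zeta},\qquad\text{so that}\qquad F=\langle q^{\bar\zeta},u\rangle=\langle u^*,q^\zeta\rangle .
\end{equation*}

\emph{Step 1: $F$ is almost constant.} We have $\norm u\leq C/\tau$ and $\norm{q^\zeta-q^{\bar\zeta}}\leq Ct\leq C\tau$. Thus \eqref{eq:coercive} gives $\tau\norm u_{\Sob^1}^2\leq C|\langle q^\zeta,u\rangle|\leq C(1+|F|)$, and the same bound holds for $u^*$. By \eqref{eq:weight},
\begin{equation}\label{eq:quadratic}
 \big\|(1+\tau|x|)|u|_1\big\|^2+\big\|(1+\tau|x|)|u^*|_1\big\|^2\leq C\tau^{-1}(1+|F|).
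\end{equation}

For $\sigma>0$ the unitary map $w\mapsto\sigma^{d/2}w(\sigma\,\cdot)$ takes $q^\zeta$ to $q^{\sigma\zeta}$ and conjugates $H_\zeta$ into $H_{\sigma\zeta}$. Hence $F(\sigma\zeta)=F(\zeta)$, and so $s\partial_sF+t\partial_tF=0$. On the segment this means $i\zeta\,\partial_tF=2\bar\partial F$. Everything in the definition of $F$ is holomorphic in $\zeta$ except $A_\zeta$ and $U_\zeta$. Therefore
\begin{equation}\label{eq:dF}
 i\zeta\,\partial_tF=-2\langle u^*,(\bar\partial K_\zeta)u\rangle .
\end{equation}
We integrate the divergence term by parts and apply \eqref{eq:b}. Since $t^\kappa|x|^{1+\kappa}\leq\tau^{-1}(1+\tau|x|)^2$, it follows from \eqref{eq:quadratic} that
\begin{equation*}
 |\partial_tF|\leq\frac{CR^{-1-\kappa}}{\tau}\int(1+\tau|x|)^2|u^*|_1|u|_1\,dx
 \leq\frac{CR^{-1-\kappa}}{(t+\eta)^2}\,(1+|F|).
\end{equation*}
Now $\int_0^{1/2}R^{-1-\kappa}(t+\eta)^{-2}dt\leq R^{-1-\kappa}\eta^{-1}\leq1$, and $|F(1+\frac i2)|\leq C$ by Lemma~\ref{lem:coercive}. Gronwall's inequality shows that $|F|\leq C$ on the whole segment, and then
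\begin{equation}\label{eq:step1}
 |m_H(z)-F(1+\tfrac i2)|\leq CR^{-1-\kappa}\eta^{-1}.
\end{equation}
Also, \eqref{eq:quadratic} at $t=0$ gives \eqref{eq:moment}.

\emph{Step 2: perturbation theory at $\zeta=1+\frac i2$.} Here $\tau\geq\frac12$. Put
\begin{equation*}
 T_0=-\zeta^{-2}\Delta-z,\qquad u_0=T_0^{-1}p^\zeta,\qquad u_0^*=(T_0^*)^{-1}p^{\bar\zeta}.
\end{equation*}
Everything above applies to the case $A=0$, $W=0$. So the radial functions $u_0$ and $u_0^*$ satisfy $\norm{\langle x\rangle|u_0|_1}+\norm{\langle x\rangle|u_0^*|_1}\leq C$. In that case the right-hand side of \eqref{eq:dF} vanishes, whence $m_0(z)=\langle u_0^*,p^\zeta\rangle$. In particular $|m_0(z)|\leq C$.

The function $r^\zeta=q^\zeta-p^\zeta$ is odd and has norm $O(R^{-1})$. From $T(u-u_0)=r^\zeta-K_\zeta u_0$ and \eqref{eq:c} we get $\norm{u-u_0}_{\Sob^1}\leq CR^{-1}$. From $T_0u=p^\zeta+r^\zeta-K_\zeta u$ we get
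\begin{equation*}
 F(\zeta)-m_0(z)=\langle r^{\bar\zeta},u\rangle+\langle u_0^*,r^\zeta\rangle-\langle u_0^*,K_\zeta u\rangle .
\end{equation*}
Replacing $u$ by $u_0$ on the right costs $O(R^{-2})$, by \eqref{eq:c}. Replacing then $K_\zeta u_0$ by $\zeta(v\cdot x)u_0$ costs $O(R^{-1-\kappa})$, by \eqref{eq:d}. The three terms that remain are integrals of odd functions, so they vanish. Thus $|F(1+\frac i2)-m_0(z)|\leq CR^{-1-\kappa}$, and \eqref{eq:res} follows from \eqref{eq:step1}.
\end{proof}

\section{Local model problem}\label{sec:model}

In this section $H$ satisfies Assumption~\ref{ass:model}, and $\cH$ is any self-adjoint operator that is bounded from below and agrees with $H$ on $C_0^\infty(B_{3R})$. Let $\rho$ be the spectral measure of $\cH$ for the vector $q$, and let $m_{\cH}(z)=\langle q,(\cH-z)^{-1}q\rangle$.

Fix a real function $\chi_0\in C_0^\infty(B_2)$ that equals $1$ on $B_1$, and put $\chi=\chi_0(\cdot/R)$. Since $1-\chi$ and its derivatives vanish on $B_R$,
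\begin{equation}\label{eq:cutoff}
 |[H,\chi]u|\leq CR^{-2}|x|\,|u|_1,\qquad\norm{(1-\chi)q}\leq CR^{-2}.
\end{equation}
We first express the diagonal through $\rho$, and then compare $m_{\cH}$ with $m_H$.

\begin{lemma}\label{lem:heat}
We have
\begin{equation*}
 \Big|g_\gamma(\cH-1)(0,0)-\int_{(-\infty,1]}f\,d\rho\Big|\leq CR^{-1-\kappa}.
\end{equation*}
\end{lemma}

\begin{proof}
For $0<s\leq1$ let $p_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/(4s)}$ and $q_s=(1-\frac s2v\cdot x)p_s$. Then $q_1=q$ and $(\partial_s-\Delta)q_s=-(v\cdot x)p_s$. Hence
\begin{equation*}
 (\partial_s+H)(\chi q_s)=\chi(K-v\cdot x)p_s+\chi K(q_s-p_s)+[H,\chi]q_s .
\end{equation*}
By \eqref{eq:d}, \eqref{eq:c} and \eqref{eq:cutoff} respectively, each term is bounded by $CR^{-1-\kappa}\langle x\rangle^2|p_s|_1$. Thus
\begin{equation}\label{eq:L1}
 \norm{(\partial_s+H)(\chi q_s)}_{L^1}\leq CR^{-1-\kappa}s^{-1/2}.
\end{equation}

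Let $G=g_\gamma(\cH-1)^{1/2}$ and $P=\boldsymbol 1_{(-\infty,1]}(\cH)$. For $\norm w=1$ and $0\leq s\leq1$ put $\psi_s=e^{s\cH}Gw$. Lemma~\ref{lem:diag}, with $\hbar=\mu=E=r=1$, gives $|\psi_s|\leq C$ on $B_{2R}$. It also shows that $\psi_0$ is continuous there, and that $\psi_s-\psi_0=G(e^{s\cH}-1)Pw$ tends to zero uniformly there as $s\to0$. Therefore $\langle\chi q_s,\psi_s\rangle\to\psi_0(0)$. Since $\chi q_s\in C_0^\infty(B_{2R})$,
\begin{equation*}
 \frac d{ds}\langle\chi q_s,\psi_s\rangle=\langle(\partial_s+H)(\chi q_s),\psi_s\rangle .
\end{equation*}
We integrate over $0<s<1$ and use \eqref{eq:L1}, \eqref{eq:cutoff} and $\norm{\psi_1}\leq C$. The result is
\begin{equation*}
 (Gw)(0)=\langle e^{\cH}Gq,w\rangle+O(R^{-1-\kappa}).
\end{equation*}
Now take the supremum of the modulus over $w$ and square. This proves the lemma, because $\norm{e^{\cH}Gq}^2=\int_{(-\infty,1]}f\,d\rho\leq C$.
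\end{proof}

\begin{lemma}\label{lem:local}
For $z\in\Gamma_{1/R}$ and $\eta=\im z$ we have $|m_{\cH}(z)-m_H(z)|\leq C(R\eta)^{-4}$.
\end{lemma}

\begin{proof}
Let $S(z)=(\cH-z)^{-1}-(H-z)^{-1}$ and $u=(H-z)^{-1}q$. The function $\chi u$ is an $\Sob^2$-limit of functions in $C_0^\infty(B_{3R})$, and $\cH$ is closed. So $\chi u$ lies in the domain of $\cH$, and
\begin{equation*}
 (\cH-z)\chi u=(H-z)\chi u=q-w_z,\qquad w_z=(1-\chi)q-[H,\chi]u .
\end{equation*}
It follows that $S(z)q=S(z)w_z$. In the same way $S(\bar z)q=S(\bar z)w_{\bar z}$. As $S(z)^*=S(\bar z)$, we obtain
\begin{equation*}
 m_{\cH}(z)-m_H(z)=\langle q,S(z)w_z\rangle=\langle w_{\bar z},S(z)w_z\rangle .
\end{equation*}
The norm of $S(z)$ is at most $2/\eta$. By \eqref{eq:cutoff} and \eqref{eq:moment}, the norms of $w_z$ and $w_{\bar z}$ are at most $CR^{-2}\eta^{-3/2}$.
\end{proof}

\begin{thm}\label{thm:model}
Let $H$ satisfy Assumption~\ref{ass:model}. Let $\cH$ be self-adjoint, bounded from below and equal to $H$ on $C_0^\infty(B_{3R})$. Then
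\begin{equation*}
 |g_\gamma(\cH-1)(0,0)-L|\leq CR^{-1-\gamma},
\end{equation*}
where $C$ depends only on $d$, $\gamma$ and $\kappa$.
\end{thm}

\begin{proof}
Let $\rho_0$ be the spectral measure of $-\Delta$ for the vector $p$. The Fourier transform of $p$ is $e^{-\xi^2}$, so $\int_{(-\infty,1]}f\,d\rho_0=L$. By Proposition~\ref{prop:res} and Lemma~\ref{lem:local},
\begin{equation*}
 |m_{\cH}(z)-m_0(z)|\leq C\big(R^{-1-\kappa}\eta^{-1}+(R\eta)^{-4}\big),\qquad z\in\Gamma_{1/R},\quad\eta=\im z .
\end{equation*}
In particular both $m_0$ and $m_{\cH}$ are $O(1)$ at $1+i/R$. We apply Lemma~\ref{lem:pleijel} to $\rho$ and to $\rho_0$, with the path $\Gamma_{1/R}$, and subtract:
\begin{equation*}
 \Big|\int_{(-\infty,1]}f\,d\rho-L\Big|
 \leq CR^{-1-\gamma}+C\int_{1/R}^1\eta^\gamma\Big(\frac{R^{-1-\kappa}}\eta+\frac1{(R\eta)^4}\Big)d\eta+CR^{-1-\kappa}.
\end{equation*}
The last term comes from the horizontal part of the path, on which $f$ is integrable. The second summand in the integral contributes $O(R^{-1-\gamma})$. The first contributes $O(R^{-1-\kappa})$ if $\gamma>0$ and $R^{-1-\kappa}\log R$ if $\gamma=0$. Since $\kappa\geq\gamma$ and $\kappa>0$, the total is $O(R^{-1-\gamma})$. It remains to apply Lemma~\ref{lem:heat}.
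\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first prove the pointwise estimate, by one gauge transformation and one change of scale. Constants may now depend on $M$ as well.

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Fix $y\in\Omega$. Put $h=\hbar\langle\mu\rangle$ and $\sigma=\sigma_0\delta(y)^3$, where $\sigma_0\in(0,1]$ is a small constant to be chosen. Define
\begin{equation*}
 k=\max\big\{V(y)_-^{1/2},(h/\sigma)^{1/3}\big\},\qquad
 R=\frac{\sigma k^3}h\geq1,\qquad
 \ell=\frac{\hbar R}k=\frac{\sigma k^2}{\langle\mu\rangle}.
\end{equation*}
Then $k\leq C\sigma^{-1/3}$ and $\ell\leq C\sigma_0^{1/3}\delta(y)$, with $C$ independent of $\sigma_0$. So $4\ell\leq\delta(y)$ if $\sigma_0$ is small.

Let $\theta$ be a real quadratic polynomial with $\nabla\theta(x)=a(y)+\frac12(Da(y)+Da(y)^T)(x-y)$. The field $\tilde a=a-\nabla\theta$ vanishes at $y$, and $D\tilde a(y)$ is antisymmetric. Define a unitary operator $\mathcal U$ and a self-adjoint operator $\cH$ by
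\begin{equation*}
 (\mathcal Uu)(x)=(\hbar/k)^{d/2}\,(e^{-i\mu\theta/\hbar}u)(y+\hbar x/k),\qquad
 \cH=k^{-2}\,\mathcal U\big(\cH_{\hbar,\mu}-V(y)\big)\mathcal U^* .
\end{equation*}
Fix a real function $\chi_1\in C_0^\infty(B_4)$ that equals $1$ on $B_3$. On $C_0^\infty(B_{3R})$ the operator $\cH$ agrees with $(-i\nabla-A)^2+W$, where
\begin{equation*}
 A(RX)=\chi_1(X)\,\frac\mu k\,\tilde a(y+\ell X),\qquad
 W(RX)=\chi_1(X)\,\frac{V(y+\ell X)-V(y)}{k^2}.
\end{equation*}
Since $\ell\leq1$, we have
\begin{equation*}
 \norm{A(R\,\cdot)}_{C^{1,\kappa}}+\norm{W(R\,\cdot)}_{C^{1,\kappa}}
 \leq C\Big(\frac{\mu\ell}k+\frac\ell{k^2}\Big)\leq C(\sigma k+\sigma)\leq C\sigma_0^{2/3},
\end{equation*}
again with $C$ independent of $\sigma_0$. We now fix $\sigma_0$ so small that this is at most $\varepsilon$. Then Assumption~\ref{ass:model} holds. With $E=V(y)+k^2\geq0$, Theorem~\ref{thm:model} and \eqref{eq:diag} give
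\begin{equation}\label{eq:scaled}
 g_\gamma(\cH_{\hbar,\mu}-E)(y,y)=\hbar^{-d}k^{d+2\gamma}\,g_\gamma(\cH-1)(0,0)
 =\hbar^{-d}k^{d+2\gamma}\big(L+O(R^{-1-\gamma})\big).
\end{equation}

We claim that
\begin{equation}\label{eq:final}
 \Big|g_\gamma(\cH_{\hbar,\mu})(y,y)-L\hbar^{-d}V(y)_-^{\gamma+d/2}\Big|\leq C\hbar^{-d}k^{d+2\gamma}R^{-1-\gamma}.
\end{equation}
If $k^2=V(y)_-$, then $E=0$ and this is \eqref{eq:scaled}. Otherwise $R=1$, and both terms on the left lie between $0$ and $C\hbar^{-d}k^{d+2\gamma}$. For the first term this follows from \eqref{eq:scaled} and the monotonicity of the diagonal in $E$, and for the second from $V(y)_-\leq k^2$. This proves \eqref{eq:final}.

Finally, $\nu\leq1+\gamma$ and $3\nu\leq d+2\gamma$. Using $R\geq1$ and $k\leq C\sigma^{-1/3}$ we get
\begin{equation*}
 k^{d+2\gamma}R^{-1-\gamma}\leq k^{d+2\gamma}R^{-\nu}=k^{d+2\gamma-3\nu}(h/\sigma)^\nu
 \leq C\sigma^{-(d+2\gamma)/3}h^\nu\leq C\delta(y)^{-d-2\gamma}h^\nu .\qedhere
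\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operator $\varphi g_\gamma(\cH_{\hbar,\mu})$ is trace class by Lemma~\ref{lem:diag}. The condition on the dimension says that $d\geq3+\gamma$, so $\nu=1+\gamma$. All derivatives of $\varphi$ vanish outside $\Omega$, and so Taylor's formula gives
\begin{equation*}
 |\varphi(y)|\leq C\,\delta(y)^{d+2}\max_{|\alpha|\leq d+2}\norm{\partial^\alpha\varphi}_{L^\infty}.
\end{equation*}
Note also that $\delta(y)^{d+2}\leq\delta(y)^{d+2\gamma}$ and
\begin{equation*}
 L\,V(y)_-^{\gamma+d/2}=\frac1{(2\pi)^d}\int_{\R^d}g_\gamma(\xi^2+V(y))\,d\xi .
\end{equation*}
We multiply the estimate of Theorem~\ref{thm:point} by $|\varphi(y)|$ and integrate over $\supp\varphi$. By \eqref{eq:trace} this gives the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} S.~Agmon and Y.~Kannai. On the asymptotic behavior of spectral functions and resolvent kernels of elliptic operators. \emph{Israel J. Math.}, 5:1--30, 1967.

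\bibitem{AC} J.~Aguilar and J.~M. Combes. A class of analytic perturbations for one-body Schr\"odinger Hamiltonians. \emph{Comm. Math. Phys.}, 22:269--279, 1971.

\bibitem{Ava} V.~G. Avakumovi\'c. \"Uber die Eigenfunktionen auf geschlossenen Riemannschen Mannigfaltigkeiten. \emph{Math. Z.}, 65:327--344, 1956.

\bibitem{BI} M.~Bronstein and V.~Ivrii. Sharp spectral asymptotics for operators with irregular coefficients. I. Pushing the limits. \emph{Comm. Partial Differential Equations}, 28:83--102, 2003.

\bibitem{FS} R.~L. Frank and J.~Sabin. Sharp Weyl laws with singular potentials. arXiv:2007.04284.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, second edition, 1983.

\bibitem{HR1} B.~Helffer and D.~Robert. Calcul fonctionnel par la transformation de Mellin et op\'erateurs admissibles. \emph{J. Funct. Anal.}, 53:246--268, 1983.

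\bibitem{HR2} B.~Helffer and D.~Robert. Riesz means of bound states and semiclassical limit connected with a Lieb--Thirring's conjecture. \emph{Asymptotic Anal.}, 3:91--103, 1990.

\bibitem{IvrSurvey} V.~Ivrii. 100 years of Weyl's law. \emph{Bull. Math. Sci.}, 6:379--452, 2016. arXiv:1608.03963.

\bibitem{IvrBook} V.~Ivrii. \emph{Microlocal Analysis, Sharp Spectral Asymptotics and Applications I--V}. Springer, 2019.

\bibitem{JL} D.~Jerison and G.~Lebeau. Nodal sets of sums of eigenfunctions. In \emph{Harmonic Analysis and Partial Differential Equations}, pages 223--239. University of Chicago Press, 1999.

\bibitem{MRS} A.~Martinez, T.~Ramond and J.~Sj\"ostrand. Resonances for non-analytic potentials. arXiv:0805.1596.

\bibitem{Mik} S.~Mikkelsen. Sharp semiclassical spectral asymptotics for local magnetic Schr\"odinger operators on $\R^d$ without full regularity. arXiv:2309.03716.

\bibitem{MikGlobal} S.~Mikkelsen. Sharp semiclassical spectral asymptotics for Schr\"odinger operators with non-smooth potentials. arXiv:2309.12015.

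\bibitem{MikRough} S.~Mikkelsen. Optimal semiclassical spectral asymptotics for differential operators with non-smooth coefficients. \emph{J. Pseudo-Differ. Oper. Appl.}, 15(1):8, 2024.

\bibitem{MP} S.~Minakshisundaram and \AA.~Pleijel. Some properties of the eigenfunctions of the Laplace-operator on Riemannian manifolds. \emph{Canad. J. Math.}, 1:242--256, 1949.

\bibitem{Mou} E.~Mourre. Absence of singular continuous spectrum for certain self-adjoint operators. \emph{Comm. Math. Phys.}, 78:391--408, 1981.

\bibitem{Ple} \AA.~Pleijel. On a theorem by P.~Malliavin. \emph{Israel J. Math.}, 1:166--168, 1963.

\bibitem{Sad} S.~Y. Sadov. Two analogs of Pleijel's inequality. arXiv:1103.1175 (Russian original 1987).

\bibitem{Sob} A.~V. Sobolev. Quasi-classical asymptotics of local Riesz means for the Schr\"odinger operator in a moderate magnetic field. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 62:325--360, 1995.

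\bibitem{Zie} L.~Zielinski. Semiclassical Weyl formula for elliptic operators with non-smooth coefficients. In \emph{Recent Advances in Operator Theory, Operator Algebras, and their Applications}, Oper. Theory Adv. Appl. 153. Birkh\"auser, 2005.

\end{thebibliography}

\end{document}
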